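\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\add}{\operatorname{\mathsf{add}}}
\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\thick}{\operatorname{\mathsf{thick}}}
\newcommand{\coh}{\operatorname{\mathsf{coh}}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\sh}[1]{\langle #1\rangle}
\newcommand{\iso}{\cong}
\newcommand{\ten}{\otimes}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\par\smallskip}

\newtheorem{thma}{Theorem}[section]
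\newtheorem{lema}[thma]{Lemma}
\newtheorem{cora}[thma]{Corollary}
\newtheorem{prop}[thma]{Proposition}
\theoremstyle{definition}
\newtheorem{dfa}[thma]{Definition}

\title[Algebras of hereditary cluster type]{Algebras of hereditary cluster type:\\ arbitrary acyclic quivers and canonical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q$ be a connected acyclic quiver and $m\geq 2$. We classify up to derived equivalence the algebras of global dimension at most $m$ which have the same $m$-cluster category as $Q$. The classes correspond to the lattice points of an explicit polytope in the first cohomology of $Q$, modulo a finite group. We construct an algebra in each class, show that it is derived equivalent to a graded path algebra, and bound the number of classes, sharply for $m=2$. For a weighted projective line with at least three exceptional points there is only one class. This completes the classification for the cluster categories of all connected hereditary categories with a tilting object. It was previously known for $m=2$ and $Q$ a tree or of type $\widetilde A$.
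\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Happel \cite{Hap87}, the derived category of an acyclic quiver remembers the quiver exactly up to reflections. Nothing comparable is available for algebras of higher global dimension. One way to divide the problem is to group algebras by their generalized cluster category \cite{BMRRT,Ami09,Guo11}, which is a derived invariant, and to look for the derived equivalence classes inside each group.

This approach is due to Amiot and Oppermann \cite{AOa,AOb}. They consider algebras of global dimension at most $2$ whose cluster category is that of an acyclic quiver $Q$. They show that graded mutation detects derived equivalence among them \cite[Theorem~3.15]{AOa}, and they find the classes in two cases. If $Q$ is a tree, there is only one \cite[Corollary~3.16]{AOa}. If $Q$ is of type $\widetilde A_{p,q}$, the classes are given by an integer between $-\lfloor q/2\rfloor$ and $\lfloor p/2\rfloor$, the weight, taken up to sign when $p=q$ \cite[Theorems~4.5, 4.7 and Corollary~6.19]{AOa}. Later classifications by invariants of this kind concern algebras attached to surfaces \cite{AG16,APS23}. Recently Pan \cite{Pan26} proved that cluster equivalent complex algebras always admit gradings with equivalent graded derived categories, which does not decide when they are derived equivalent. For a general wild quiver, the classes were to our knowledge not known, nor was it known whether there are finitely many.

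\medskip

We solve the problem for every connected acyclic quiver $Q$ and in every global dimension. Fix $m\geq 2$. An algebra of global dimension at most $m$ is \emph{of $m$-cluster type $Q$} if its $m$-Calabi-Yau cluster category is equivalent to that of $kQ$. The case studied in \cite{AOa} is $m=2$.

A \emph{cycle} of $Q$ is a closed walk in the underlying graph with no repeated vertex or edge, together with a direction of travel. Two parallel arrows form a cycle. Let $p(c)$ and $q(c)$ be the numbers of arrows which the cycle $c$ traverses forwards and backwards, and put
\[ W_m(Q)=\{\,w\in H^1(Q,\ZZ)\mid -q(c)\leq m\,w(c)\leq p(c)\text{ for all cycles }c\,\}. \]
Let $G_Q$ be the group of automorphisms $\sigma$ of the underlying graph such that $p(\sigma c)=p(c)$ for all cycles $c$. It acts on $W_m(Q)$. To an algebra of $m$-cluster type $Q$ we attach a weight in $H^1(Q,\ZZ)$, well defined up to $G_Q$.

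\begin{thma}[see Theorem~\ref{main}]
The weight induces a bijection from the derived equivalence classes of algebras of $m$-cluster type $Q$ onto $W_m(Q)/G_Q$.
\end{thma}

The elements of $W_m(Q)$ come from certain colourings $\kappa$ of the vertices of $Q$. For $m=2$ a colouring is just a subset of $Q_0$. Each colouring gives two normal forms.

\begin{thma}[Theorems~\ref{normalform} and~\ref{realization}]
Every algebra of $m$-cluster type $Q$ is derived equivalent to the path algebra of a graded quiver $Q^\kappa$, obtained from $Q$ by reversing some arrows and placing them in degree $1-m$. It is also derived equivalent to an explicit trivial extension $\Lambda_\kappa$ of a hereditary algebra.
\end{thma}

If $Q$ has $n$ vertices, it follows that there are at most $2^{n-1}-n+1$ classes, and for $m=2$ this bound is attained for every $n$ (Corollary~\ref{count}). We also determine the quivers for which the conclusion of the tree theorem of \cite{AOa} holds (Corollary~\ref{rigid}), and the shapes of the Auslander-Reiten components in wild type (Corollary~\ref{ARquiver}).

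By \cite{Hap01}, a connected hereditary category with a tilting object is derived equivalent either to a quiver or to a weighted projective line. A weighted projective line with at most two exceptional points is derived equivalent to a quiver of type $\widetilde A$. The next result therefore settles all remaining hereditary cases.

\begin{thma}[Theorem~\ref{canonical}]
Let $\XX$ be a weighted projective line with at least three exceptional points. An algebra of $m$-cluster type $\XX$ is derived equivalent to $\coh\XX$.
\end{thma}

In particular, \cite[Conjecture~1.2]{AOc}, on the image of the derived category in the cluster category, holds for all these algebras (see Corollary~\ref{piecewise}). We do not decide whether graded mutation detects derived equivalence for arbitrary $\tau_2$-finite algebras.

\medskip

The idea of reading the derived category from a grading of $kQ$ comes from \cite{AOa,AOb}. There, the range of the weight is obtained from the list of cluster-tilted algebras of type $\widetilde A$. We use neither such a list nor potentials. The inequalities defining $W_m(Q)$ come from the growth of the powers of the Serre functor, in the spirit of the Serre dimension of \cite{EL21}. The algebras $\Lambda_\kappa$ are modelled on the universal extensions of \cite{DR92,HP14}. Graded path algebras appear as normal forms in type $\widetilde A$ in \cite{KY18}.

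Section~\ref{sec:background} collects the facts we need on cluster categories. The weight is defined and bounded in Section~\ref{sec:weight}, and Section~\ref{sec:derived} shows that it determines the derived category. In Section~\ref{sec:explicit} we realize all weights, count the classes and give examples. Weighted projective lines are treated in Section~\ref{sec:canonical}.

\section{Background}\label{sec:background}

We work over an algebraically closed field $k$ and write $D=\Hom_k(-,k)$. Functors are $k$-linear, algebras are basic and finite dimensional unless they are dg algebras, and modules are right modules. Paths are composed from right to left, so an arrow $i\to j$ gives a map $e_ikQ\to e_jkQ$. The integer $m\geq2$ is fixed, and $Q$ is a finite connected acyclic quiver.

\subsection{Generalized cluster categories}

Let $A$ be an algebra of finite global dimension, or the path algebra of a graded acyclic quiver viewed as a dg algebra with zero differential. The category $\per A$ has a Serre functor $\Se$. We put $\tau=\Se[-1]$, $\Se_m=\Se[-m]$ and
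\[ X\sh{s}=\Se_m^{-s}X=\tau^{-s}X[s(m-1)]. \]
Let $\Theta$ be a cofibrant resolution of the bimodule $\mathbf R\!\Hom_{A^e}(A,A^e)[m]$, so that $-\ten_A\Theta\iso\sh1$. The tensor algebra $\Pi(A)=T_A(\Theta)$ is the $(m+1)$-Calabi-Yau completion of $A$. The \emph{$m$-cluster category} is $\Cc_m(A)=\per\Pi(A)/\Dd_{\rm fd}(\Pi(A))$. Induction gives a triangle functor $\pi\colon\per A\to\Cc_m(A)$.

\begin{thma}[{\cite[Proposition~4.2 and Theorem~6.3]{Kel11}}]\label{keller}
\leavevmode
\begin{enumerate}
\item A derived Morita equivalence between $A$ and $A'$ induces one between $\Pi(A)$ and $\Pi(A')$, and so an equivalence $\Cc_m(A)\iso\Cc_m(A')$ compatible with $\pi$.
\item For a graded acyclic quiver $R$, a model of $\Pi(kR)$ is the graded path algebra on the arrows $\alpha$ of $R$, opposite arrows $\alpha^*$ of degree $1-m-|\alpha|$, and loops $t_i$ of degree $-m$. The differential vanishes on $\alpha$ and $\alpha^*$, and sends $t_i$ to $e_i(\sum_\alpha\pm[\alpha,\alpha^*])e_i$. The $\alpha^*$ and $t_i$ have tensor degree $1$.
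\end{enumerate}
\end{thma}

An algebra $\Lambda$ of global dimension at most $m$ is \emph{$\tau_m$-finite} if $H^0\Pi(\Lambda)$ is finite dimensional. An object $P$ of a triangulated category is \emph{$m$-cluster-tilting} if $\add P=\{X\mid\Hom(P,X[l])=0\text{ for }0<l<m\}$.

\begin{thma}[{\cite[Section~4]{Ami09}, \cite[Sections~2 and~4]{Guo11}}]
Let $\Lambda$ be $\tau_m$-finite. Then $\Cc=\Cc_m(\Lambda)$ is a $\Hom$-finite Krull-Schmidt category with Serre functor $[m]$, and $\pi\Lambda$ is $m$-cluster-tilting. Moreover $\Cc$ is the triangulated hull of the orbit category of $\Dd=\Dd^b(\Lambda)$ by $\Se_m$. In particular
\begin{equation}\label{orbit}
\Hom_\Cc(\pi X,\pi Y)=\bigoplus_{s\in\ZZ}\Hom_\Dd(X,Y\sh s).
\end{equation}
\end{thma}

If $\Lambda$ is piecewise hereditary, then $\pi$ is dense and $\Cc$ is the orbit category itself \cite{Kel05}. We write $\Cc_m(Q)$ and $\Cc_m(\XX)$ for the $m$-cluster categories of $kQ$ and of the canonical algebra of a weighted projective line $\XX$.

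\begin{dfa}
A $\tau_m$-finite algebra $\Lambda$ of global dimension at most $m$ is \emph{of $m$-cluster type $Q$} if there is a triangle equivalence $\Cc_m(\Lambda)\iso\Cc_m(Q)$. A choice of such an equivalence is a \emph{marking}. Type $\XX$ is defined in the same way.
\end{dfa}

\subsection{Lifting to the derived category}

Let $\Lambda$ be $\tau_m$-finite. A \emph{lift} of an object of $\Cc$ is a preimage, up to isomorphism, under $\pi\colon\Dd\to\Cc$. Once lifts are chosen, morphism spaces are graded by \eqref{orbit}. The following lemma is standard covering theory; compare \cite[Section~5]{AOc}.

\begin{lema}\label{covering}
Let $X,Y\in\Dd$ be indecomposable.
\begin{enumerate}
\item The object $\pi X$ is indecomposable. We have $\pi X\iso\pi Y$ if and only if $Y\iso X\sh s$ for some $s$, and this $s$ is unique.
\item The functor $\pi$ preserves Auslander-Reiten triangles.
\end{enumerate}
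In particular, a direct summand of a liftable object is liftable.
\end{lema}

\begin{proof}
Since $\End_\Cc(\pi X)$ is finite dimensional, $X\not\iso X\sh s$ for $s\neq0$. So the homogeneous non-isomorphisms span an ideal of codimension one. They are nilpotent, hence this ideal is nilpotent by Wedderburn's theorem, and it is the radical. If $\pi X\iso\pi Y$, decompose an isomorphism and its inverse into homogeneous parts. As $\End_\Dd(X)$ is local, one of these parts is invertible. This proves (1).

Let $\delta\colon X\to\Se X$ be the connecting map of the Auslander-Reiten triangle ending at $X$. It vanishes on every non-isomorphism $X\sh s\to X$. Thus $\pi\delta\colon\pi X\to\pi X[m]$ is non-zero and annihilated by the radical of $\End_\Cc(\pi X)$. Since $[m]$ is the Serre functor of $\Cc$, it is the connecting map of an Auslander-Reiten triangle \cite[I.2]{RV02}.
\end{proof}

\begin{lema}\label{generation}
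Let $T\in\Dd$ be the direct sum of an exceptional sequence. If $\thick T$ is stable under $\tau^{\pm1}$ and $\pi T$ generates $\Cc$, then $\thick T=\Dd$.
\end{lema}

\begin{proof}
The subcategory $\thick T$ is admissible, so it suffices to show that any $X$ in its right orthogonal is zero. All $T\sh s$ lie in $\thick T$. By \eqref{orbit} we get $\Hom_\Cc(\pi T,\pi X[l])=0$ for all $l$. So $\pi X=0$, and $X=0$.
\end{proof}

We also need the triangulated version of a theorem of Bautista and Smal\o{} \cite{BS83}, and we recall its proof.

\begin{lema}\label{sectional}
Let $f_t\colon X_{t-1}\to X_t$, for $1\leq t\leq u$, be irreducible maps between indecomposable objects of $\Dd$, with $\tau X_t\not\iso X_{t-2}$ for $t\geq2$. Then $f_u\cdots f_1\neq0$.
\end{lema}

\begin{proof}
We show by induction on $t$ that if $(f_t,g)\colon X_{t-1}\oplus Y\to X_t$ is minimal right almost split, then $f_t\cdots f_1$ does not factor through $g$. Suppose $f_t\varphi=gh$, where $\varphi=f_{t-1}\cdots f_1$. Then $\binom{\varphi}{-h}$ factors through $\tau X_t\to X_{t-1}\oplus Y$, so $\varphi$ factors through an irreducible map $v\colon\tau X_t\to X_{t-1}$. For $t=1$ this is impossible, as $\varphi$ is the identity. For $t>1$ we have $\tau X_t\not\iso X_{t-2}$, so $(f_{t-1},v)$ is part of a minimal right almost split map. This contradicts the induction hypothesis.
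\end{proof}

\subsection{Acyclic cluster categories}\label{acyclic}

Let $P_i\in\Cc_m(Q)$ be the image of $e_ikQ$. The sum $P$ of the $P_i$ is $m$-cluster-tilting, it generates $\Cc_m(Q)$, and its endomorphism algebra is $kQ$. There are Auslander-Reiten triangles
\begin{equation}\label{ARC}
P_i\to\bigoplus_{a\colon i\to j}P_j\ \oplus\bigoplus_{b\colon h\to i}\tau^{-1}P_h\to\tau^{-1}P_i\to P_i[1].
\end{equation}
If $Q$ is not Dynkin, the objects $\tau^{r}P_i[l]$ with $r\in\ZZ$ and $0\leq l\leq m-2$ are pairwise non-isomorphic. They form $m-1$ components of shape $\ZZ Q$, called \emph{transjective}, which the shift permutes transitively. The other components are tubes if $Q$ is Euclidean, and have shape $\ZZ A_\infty$ if $Q$ is wild \cite{Hap87,Rin78}. So the transjective components are those with finitely many $\tau$-orbits.

\emph{Mutation} replaces an indecomposable summand $X$ of a basic $m$-cluster-tilting object $X\oplus Y$ by the cone of its minimal left $\add Y$-approximation.

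\begin{thma}[{\cite[Proposition~7.1]{BT09}}]\label{connected}
Any two basic $m$-cluster-tilting objects of $\Cc_m(Q)$ are related by a sequence of mutations.
\end{thma}

\section{The weight of an algebra of acyclic cluster type}\label{sec:weight}

In this section and the next, $\Lambda$ is a marked algebra of $m$-cluster type $Q$. We regard $\pi$ as a functor from $\Dd=\Dd^b(\Lambda)$ to $\Cc=\Cc_m(Q)$.

\subsection{The induced grading}

\begin{lema}
The object $P$ is liftable.
\end{lema}

\begin{proof}
Since $\pi\Lambda$ is liftable, by Theorem~\ref{connected} it is enough to see that mutation preserves liftability. Let $\pi X\oplus\pi Y$ be $m$-cluster-tilting with $X$ indecomposable. A homogeneous basis of $\Hom_\Cc(\pi X,\pi Y)$ gives a map $f\colon X\to\bigoplus_\nu Y\sh{s_\nu}$ such that $\pi f$ is a left $\add\pi Y$-approximation. The cone of the minimal approximation is a summand of the image of the cone of $f$, so it is liftable.
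\end{proof}

Choose lifts $T_i$ of the $P_i$, and put $T=\bigoplus_iT_i$.

\begin{prop}\label{grading}
There is a map $d\colon Q_1\to\ZZ$ such that the Auslander-Reiten triangle starting at $T_i$ has the form
\begin{equation}\label{ARD}
T_i\to\bigoplus_{a\colon i\to j}T_j\sh{d(a)}\ \oplus\bigoplus_{b\colon h\to i}\tau^{-1}T_h\sh{-d(b)}\to\tau^{-1}T_i\to T_i[1].
\end{equation}
As a graded algebra, $\End_\Cc(\pi T)$ is $kQ$ with the grading $d$.
\end{prop}

\begin{proof}
By Lemma~\ref{covering} and \eqref{ARC}, the middle term has one summand $T_j\sh{s}$ for each arrow $a\colon i\to j$, and one summand $\tau^{-1}T_h\sh{s}$ for each arrow $b\colon h\to i$. The two kinds are distinct, since $\tau^{-1}P_h=P_h[1-m]$ and $\Hom_\Cc(P,P[m-1])=0$. We define $d$ by the summands of the first kind.

The multiplicity of $\tau^{-1}T_h\sh{-s}$ is the dimension of the space of irreducible maps $T_i\to\tau^{-1}T_h\sh{-s}$. This equals the dimension of the space of irreducible maps $T_h\to T_i\sh s$, which is the number of arrows $h\to i$ of degree $s$. We obtain \eqref{ARD}.

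The components $T_i\to T_j\sh{d(a)}$ give a basis of the space of irreducible maps $P_i\to P_j$. They are therefore linearly independent modulo the square of the radical of $\End_\Cc(P)\iso kQ$, and so they generate it freely.
\end{proof}

For a cycle $c$, let $d(c)$ be the sum of the degrees of its forward arrows minus the sum of the degrees of its backward arrows. This number depends only on the class $[d]\in H^1(Q,\ZZ)$, and these numbers determine $[d]$.

\begin{prop}\label{bound}
We have $[d]\in W_m(Q)$. In particular parallel arrows have the same degree.
\end{prop}

\begin{proof}
Let $c$ be a cycle through a vertex $i$, and write $q=q(c)$ and $w=d(c)$. Since $Q$ is acyclic, $q\geq1$. We show that $q+mw\geq0$; the other inequality follows by reversing $c$. We may assume $w\neq0$.

By \eqref{ARD}, a forward step along $a\colon j\to j'$ gives an irreducible map $T_j\to T_{j'}\sh{d(a)}$. A backward step along $b\colon j'\to j$ gives an irreducible map $T_j\to\tau^{-1}T_{j'}\sh{-d(b)}$. Going $u$ times around $c$, we get a path of irreducible maps $X_0\to X_1\to\cdots$ from $T_i$ to $\tau^{-uq}T_i\sh{uw}$.

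Since $Q$ is not Dynkin, the objects $\tau^rT_j\sh s$ are pairwise non-isomorphic. An isomorphism $\tau X_t\iso X_{t-2}$ would therefore force $c$ to have length two and $w=0$. So Lemma~\ref{sectional} applies, and
\begin{equation}\label{nonzero}
\Hom_\Dd\bigl(T_i,\ \Se^{-u(q+w)}T_i[u(q+mw)]\bigr)\neq0\qquad\text{for all }u\geq1.
\end{equation}

The functor $\Se^{-1}=\mathbf R\!\Hom_\Lambda(D\Lambda,-)$ preserves $\Dd^{\geq0}$. As $\Lambda$ has global dimension at most $m$, the functor $\Se=-\ten^{\mathbf L}_\Lambda D\Lambda$ sends $\Dd^{\geq0}$ into $\Dd^{\geq-m}$. Let the cohomology of $T_i$ lie in an interval of length $K$. Then for $N\geq0$ we have
\begin{align*}
\Hom_\Dd(T_i,\Se^{-N}T_i[l])\neq0&\ \Rightarrow\ l\geq-K,\\
\Hom_\Dd(T_i,\Se^{N}T_i[l])\neq0&\ \Rightarrow\ l\geq-mN-K.
\end{align*}
If $q+w<0$, then \eqref{nonzero} and the second implication give $u(q+mw)\geq mu(q+w)-K$ for all $u$. This yields $q\geq mq$, which is false. So $q+w\geq0$, and the first implication gives $u(q+mw)\geq-K$ for all $u$. Hence $q+mw\geq0$.

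For a cycle formed by two parallel arrows we get $|mw|\leq1$, so $w=0$.
\end{proof}

Thus $d$ is determined by the lifts. Replacing each $T_i$ by $T_i\sh{s_i}$ changes the degree of $a\colon i\to j$ by $s_i-s_j$, that is, it changes $d$ by an arbitrary coboundary.

\begin{dfa}
The \emph{weight} of the marked algebra $\Lambda$ is $w(\Lambda)=[d]\in W_m(Q)$.
\end{dfa}

For $m=2$ and $Q$ of type $\widetilde A_{p,q}$ this is the weight of \cite{AOa}.

\subsection{Change of marking}

\begin{prop}\label{marking}
The weights of $\Lambda$ for its various markings form exactly one $G_Q$-orbit. This orbit is a derived invariant.
\end{prop}

\begin{proof}
If $Q$ is a tree, then $H^1(Q,\ZZ)=0$. So assume that it is not. Changing the marking amounts to replacing $P$ by $FP$ for an autoequivalence $F$ of $\Cc$. This functor permutes the transjective components. Shifting all the $T_i$ does not affect $d$, so we may assume that $F$ preserves the component of $P$. Then $FP_i\iso\tau^{-r_i}P_{\sigma i}$ for some integers $r_i$ and a permutation $\sigma$ of $Q_0$.

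Let $d'$ be the grading given by the lifts $T'_i=\tau^{-r_i}T_{\sigma i}$. An arrow $a\colon i\to j$ gives an irreducible map $T'_i\to T'_j\sh{d'(a)}$. By \eqref{ARD}, one of the following holds:
\begin{itemize}
\item $r_j=r_i$, and there is an arrow $\sigma i\to\sigma j$ of degree $d'(a)$;
\item $r_j=r_i+1$, and there is an arrow $\sigma j\to\sigma i$ of degree $-d'(a)$.
\end{itemize}
Multiplicities of arrows are preserved. So $\sigma$ extends to an automorphism of the underlying graph, and $d'(c)=d(\sigma c)$ for every cycle $c$. The differences $r_j-r_i$ sum to zero along $c$. Hence $\sigma$ reverses as many forward arrows of $c$ as backward ones, and $\sigma\in G_Q$.

Conversely let $\sigma\in G_Q$. The indicator function of the arrows reversed by $\sigma$ sums to zero along every cycle, so it has the form $(i\to j)\mapsto r_j-r_i$. The objects $\tau^{-r_i}e_{\sigma i}kQ$ then form a slice with quiver $Q$ in $\Dd^b(kQ)$. Their sum is a tilting object with endomorphism algebra $kQ$. It induces an autoequivalence $F$ of $\Cc$ with $FP_i\iso\tau^{-r_i}P_{\sigma i}$, and the new weight is $c\mapsto d(\sigma c)$.

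Finally, derived equivalent algebras are related by a standard equivalence \cite{Ric91}. By Theorem~\ref{keller}(1), it transports markings and lifts, and it preserves the triangles \eqref{ARD}.
\end{proof}

\section{Derived equivalence classes of algebras of acyclic cluster type}\label{sec:derived}

\subsection{Colourings}

\begin{dfa}
A \emph{colouring} of $Q$ is a map $\kappa\colon Q_0\to\{0,\dots,m-1\}$ such that $\kappa(j)-\kappa(i)$ is $0$ or $1$ modulo $m$ for every arrow $i\to j$. We put $d_\kappa(a)=1$ if $a$ goes from colour $m-1$ to colour $0$, and $d_\kappa(a)=0$ otherwise.

The graded quiver $Q^\kappa$ is obtained from $Q$ by reversing the arrows with $d_\kappa(a)=1$. The reversed arrows have degree $1-m$ and the others have degree $0$.
\end{dfa}

Colours weakly increase along the arrows of $Q^\kappa$, and its monochromatic arrows are arrows of $Q$. So $Q^\kappa$ is acyclic. Note that $d_\kappa$ is the only integer-valued function satisfying
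\begin{equation}\label{colour}
m\,d_\kappa(a)+\kappa(j)-\kappa(i)\in\{0,1\}\qquad\text{for all }a\colon i\to j.
\end{equation}
The next lemma uses the shortest path argument familiar from Minty's colouring theorem \cite{Min62}.

\begin{lema}\label{colourings}
The set $W_m(Q)$ consists of the classes $[d_\kappa]$ of the colourings $\kappa$.
\end{lema}

\begin{proof}
Summing \eqref{colour} along a cycle shows that $[d_\kappa]\in W_m(Q)$.

Conversely let $[d]\in W_m(Q)$. Give a forward step along $a$ the length $1-md(a)$, and a backward step the length $md(a)$. A cycle $c$ has length $p(c)-md(c)\geq0$, and going back and forth along an arrow has length $1$. So every closed walk has non-negative length. Let $h(j)$ be the least length of a walk from a fixed vertex to $j$. Then $md(a)+h(j)-h(i)\in\{0,1\}$ for every $a\colon i\to j$.

Write $h=mf+\kappa$ with $0\leq\kappa<m$. Then $\kappa$ is a colouring, and the function $d(a)+f(j)-f(i)$ satisfies \eqref{colour}. So it equals $d_\kappa$.
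\end{proof}

\subsection{The normal form}

\begin{thma}\label{normalform}
If $w(\Lambda)=[d_\kappa]$, then there is a triangle equivalence $\Dd^b(\Lambda)\iso\per kQ^\kappa$.
\end{thma}

\begin{proof}
Choose the lifts $T_i$ so that $d=d_\kappa$. All morphism spaces below are taken in $\Dd$.

\step{Step 1: We have $\Hom(T,T\sh s[l])=0$ for $s<0$ and $l\leq m-1$.}
For $0<l<m$ this holds because $P$ is $m$-cluster-tilting. For $l=0$ it follows from Proposition~\ref{grading}, since $d\geq0$. For $l<0$ we use descending induction on $l$.

Put $Z=T\sh s[l]$. Since $\tau^{-1}=\sh1[1-m]$, the triangle \eqref{ARD} shows that $\Hom(T_i,Z)$ vanishes as soon as the following spaces do:
\begin{align*}
&\Hom(T_j,T\sh{s-d(a)}[l])&&\text{for }a\colon i\to j,\\
&\Hom(T_h,T\sh{s-1+d(b)}[l+m-1])&&\text{for }b\colon h\to i,\\
&\Hom(T_i,T\sh{s-1}[l+m]).
\end{align*}
As $d$ takes values in $\{0,1\}$, all three twists are negative. The last two spaces vanish by the induction on $l$. The first vanishes by a second induction, on the vertex $i$, starting at the sinks of $Q$ and treating all $s<0$ at once.

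\step{Step 2: We have $\Hom(T,T[l])=0$ for $l>0$, and $\Hom(\tau^{-1}T,T[l])=0$ for $l\leq0$.}
The first space vanishes for $0<l<m$ because $P$ is $m$-cluster-tilting. For $l\geq m$ it is dual to $\Hom(T,T\sh{-1}[m-l])$. The second space is $\Hom(T,T\sh{-1}[l+m-1])$. Both vanish by Step~1.

\step{Step 3: The graded algebra $E=\bigoplus_l\Hom(T,T[l])$ is isomorphic to $kQ^\kappa$.}
We have $T_j\sh1=\tau^{-1}T_j[m-1]$ and $\tau^{-1}T_h\sh{-1}=T_h[1-m]$. So \eqref{ARD} can be rewritten as
\begin{equation}\label{ARkappa}
T_i\to\bigoplus_{\alpha\colon i\to j}T_j[|\alpha|]\ \oplus\bigoplus_{\beta\colon h\to i}\tau^{-1}T_h[-|\beta|]\to\tau^{-1}T_i\to T_i[1],
\end{equation}
where $\alpha$ and $\beta$ are now arrows of $Q^\kappa$. Let $t_\alpha\colon T_i\to T_j[|\alpha|]$ be the components of the first map.

Apply $\Hom(-,T[l])$ with $l\leq0$. By Step~2, the terms involving $\tau^{-1}T$ contribute nothing. So composition with the $t_\alpha$ is a bijection from $\bigoplus_{\alpha\colon i\to j}\Hom(T_j[|\alpha|],T[l])$ onto the space of radical maps $T_i\to T[l]$. The same is true for $l>0$, where both spaces vanish. Step~2 also shows that $T_i\iso T_j[l]$ forces $l=0$, and hence $i=j$. Therefore
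\[ Ee_i=ke_i\oplus\bigoplus_{\alpha\colon i\to j}Ee_j\,t_\alpha, \]
and right multiplication by $t_\alpha$ is injective on $Ee_j$. By induction along the acyclic quiver $Q^\kappa$, the paths in the $t_\alpha$ form a basis of $E$.

\step{Step 4: There is an equivalence $\Dd\iso\per kQ^\kappa$.}
By Step~3, the $T_i$ can be ordered into an exceptional sequence. Induction from the sources of $Q^\kappa$, using \eqref{ARkappa}, gives $\tau^{-1}T_i\in\thick T$. Applying $\tau$ to \eqref{ARkappa} and using induction from the sinks gives $\tau T_i\in\thick T$. So $T$ generates $\Dd$ by Lemma~\ref{generation}.

Represent each $T_i$ by a bounded complex of projectives and each $t_\alpha$ by a cocycle. This defines a morphism from $kQ^\kappa$ to the dg endomorphism algebra of $T$, which is a quasi-isomorphism by Step~3. The claim follows from \cite{Kel94}.
\end{proof}

\subsection{Consequences for the derived category}

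\begin{cora}\label{piecewise}
The following are equivalent:
\begin{enumerate}
\item $w(\Lambda)=0$;
\item $\Lambda$ is derived equivalent to $kQ$;
\item $\Lambda$ is piecewise hereditary;
\item the functor $\pi\colon\Dd\to\Cc$ is dense.
\end{enumerate}
\end{cora}

\begin{proof}
Theorem~\ref{normalform} for a constant colouring gives $(1)\Rightarrow(2)$. The implication $(2)\Rightarrow(3)$ is clear, and $(3)\Rightarrow(4)$ is \cite{Kel05}.

Assume (4). Every module over $\End_\Cc(P)$ has the form $\Hom_\Cc(P,Y)$, so by \eqref{orbit} every $kQ$-module is gradable with respect to $d$. For a cycle $c$, take the module which is $k$ at the vertices of $c$, the identity on the arrows of $c$, and zero elsewhere. It is gradable only if $d(c)=0$. This proves (1).
\end{proof}

The following is the wild counterpart of \cite[Corollary~5.5]{AOa}.

\begin{cora}\label{ARquiver}
Assume that $Q$ is wild and that $w=w(\Lambda)$ is non-zero. Let $g>0$ be the greatest common divisor of the numbers $w(c)$, and let $\widehat Q$ be the connected infinite cyclic cover of $Q$ defined by $w/g$. Then the Auslander-Reiten quiver of $\Dd^b(\Lambda)$ consists of $(m-1)g$ components of shape $\ZZ\widehat Q$ lying over the transjective components, and of components of shape $\ZZ A_\infty$.
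\end{cora}

\begin{proof}
The lifts of the indecomposable transjective objects are the pairwise non-isomorphic objects $\tau^rT_i\sh s[l]$ with $r,s\in\ZZ$ and $0\leq l\leq m-2$. By \eqref{ARD}, those with a given $l$ form $\ZZ Q_d$, where $Q_d$ has vertices $Q_0\times\ZZ$ and an arrow $(i,s)\to(j,s+d(a))$ for each $a\colon i\to j$. The quiver $Q_d$ is a disjoint union of $g$ copies of $\widehat Q$. By Lemma~\ref{covering}, any other component covers a component $\ZZ A_\infty$ of $\Cc$, and this translation quiver is simply connected.
\end{proof}

\section{Explicit representatives of the derived equivalence classes}\label{sec:explicit}

\subsection{The algebra attached to a colouring}

Fix a colouring $\kappa$. Let $R$ be the quiver $Q^\kappa$ with a new grading, in which $\alpha\colon i\to j$ has degree $|\alpha|+\kappa(j)-\kappa(i)$. The dg endomorphism algebra of $\bigoplus_ie_ikQ^\kappa[-\kappa(i)]$ is $kR$, so $kR$ and $kQ^\kappa$ are derived Morita equivalent. The arrows of $R$ are of three kinds:
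\begin{itemize}
\item monochromatic arrows, of degree $0$;
\item reversed arrows, of degree $0$, going from colour $0$ to colour $m-1$;
\item the remaining arrows, of degree $1$, going from a colour $r$ to the colour $r+1$.
\end{itemize}

Let $A\subseteq B$ be the path algebras of the monochromatic arrows and of all the arrows of degree $0$. Then $B=A\oplus J$, where $J$ is the ideal generated by the reversed arrows. Let $V$ be the degree $1$ part of $kR$. No path contains both a reversed arrow and an arrow of degree $1$. Hence $V$ is a projective $A$-bimodule, $J\ten_AV=0$, and
\[ kR=B\oplus V\oplus V^{\ten2}\oplus\dots\oplus V^{\ten(m-1)}, \]
where tensor powers are taken over $A$ and $V^{\ten l}$ is in degree $l$.

Let $M$ be the $A$-bimodule of left $A$-linear maps $V\to A$. It is projective as a right module, $\Hom_A(M,A)\iso V$ as bimodules, and $M^{\ten m}=0$ because of the colours.

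\begin{dfa}
We denote by $\Lambda_\kappa$ the trivial extension $B\ltimes(M\ten_AB)$, where $B$ acts on the left of $M\ten_AB$ through $B/J=A$. It is an ordinary, ungraded algebra.
\end{dfa}

\begin{thma}\label{realization}
The algebra $\Lambda_\kappa$ has global dimension at most $m$ and is of $m$-cluster type $Q$. It has a marking of weight $[d_\kappa]$.
\end{thma}

\begin{proof}
Write $\Lambda=\Lambda_\kappa$ and $L=M\ten_AB$. We view $B=\Lambda/L$ as a right $\Lambda$-module, and $M$ as a subspace of $L$.

\step{Step 1: The global dimension is at most $m$, and $B$ generates $\Dd^b(\Lambda)$.}
Consider the complex of projective $\Lambda$-modules
\[ \mathbf P=\bigl(M^{\ten(m-1)}\ten_A\Lambda\to\dots\to M\ten_A\Lambda\to\Lambda\bigr), \]
whose differential multiplies the last two tensor factors. We have
\[ M^{\ten l}\ten_A\Lambda=(M^{\ten l}\ten_AB)\oplus(M^{\ten(l+1)}\ten_AB). \]
For $l\geq1$, the differential kills the second summand and maps the first one isomorphically onto the second summand of the next term. So $\mathbf P$ is a resolution of $B$, and $B$ has projective dimension at most $m-1$.

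Since $L^2=0$, every simple $\Lambda$-module is a $B$-module. As $B$ is hereditary, it is the cokernel of a monomorphism in $\add B$. Both claims follow.

\step{Step 2: The algebra $\Lambda$ is derived Morita equivalent to $kQ^\kappa$.}
We construct a quasi-isomorphism from $kR$ to the dg endomorphism algebra of $\mathbf P$. Let $A$ act by left multiplication on all terms. Let $J$ act by left multiplication on $\Lambda$ and by zero on the other terms; this gives chain maps because $JL=0$. Let $\xi\in V=\Hom_A(M,A)$ act by zero on $\Lambda$, and for $l\geq1$ by
\[ x_1\ten\dots\ten x_l\ten\lambda\ \longmapsto\ (-1)^l\,\xi(x_1)\cdot(x_2\ten\dots\ten x_l\ten\lambda). \]
This is a closed endomorphism of degree $1$. Since $kR$ is a path algebra, the values on vertices and arrows define a morphism of dg algebras $kR\to\End^\bullet_\Lambda(\mathbf P)$.

Compose it with the quasi-isomorphism $\End^\bullet_\Lambda(\mathbf P)\to\Hom^\bullet_\Lambda(\mathbf P,B)$. The target has zero differential, because $M$ annihilates $B$. Its term of degree $l$ is $\Hom_A(M^{\ten l},B)\iso B\ten_AV^{\ten l}$. This is $B$ for $l=0$, and $V^{\ten l}$ for $l\geq1$ since $J\ten_AV=0$. The composite is the identity of $B$ in degree $0$. In degree $l\geq1$ it is, up to sign, the canonical isomorphism
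\[ V^{\ten l}\to\Hom_A(M^{\ten l},A),\qquad
\xi_l\cdots\xi_1\mapsto\bigl(x_1\ten\dots\ten x_l\mapsto\xi_l(\cdots\xi_2(\xi_1(x_1)x_2)\cdots x_l)\bigr). \]
So we have a quasi-isomorphism, and the claim follows from Step~1 and \cite{Kel94}.

\step{Step 3: The algebra $\Lambda$ is of $m$-cluster type $Q$.}
Let $\alpha$ be the arrow of $Q^\kappa$ obtained by reversing an arrow $a$ of $Q$. Then $|\alpha|=1-m$ and $|\alpha^*|=0$. By Theorem~\ref{keller}(2), sending $\alpha^*$ to $a$ and $\alpha$ to $\pm a^*$ for all such arrows defines an isomorphism $\Pi(kQ^\kappa)\iso\Pi(kQ)$. So $\Pi(\Lambda)$ is derived Morita equivalent to $\Pi(kQ)$, and $\Cc_m(\Lambda)\iso\Cc_m(Q)$.

The dg algebra $\Pi(kQ)$ is finite dimensional in each degree, so $\per\Pi(kQ)$ is $\Hom$-finite. Hence $H^0\Pi(\Lambda)$ is finite dimensional, that is, $\Lambda$ is $\tau_m$-finite.

\step{Step 4: The weight of this marking is $[d_\kappa]$.}
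The objects $T_i\in\Dd^b(\Lambda)$ corresponding to $e_ikQ^\kappa$ are lifts of the $P_i$. For $s\geq0$, the space $\Hom(T_i,T_j\sh s)$ is the part of tensor degree $s$ of $e_jH^0\Pi(kQ^\kappa)e_i$. By the isomorphism of Step~3, it has a basis indexed by the paths from $i$ to $j$ in $Q$ of $d_\kappa$-degree $s$. These spaces already exhaust $\Hom_\Cc(P_i,P_j)$.

So the grading $d$ of Proposition~\ref{grading} and the grading $d_\kappa$ give $kQ$ the same graded Cartan matrix. The inverse of this matrix records the degrees of the arrows. Hence $d=d_\kappa$.
\end{proof}

\subsection{The classification}

\begin{thma}\label{main}
Let $Q$ be a connected acyclic quiver and $m\geq2$. The map $\Lambda\mapsto G_Q\cdot w(\Lambda)$ induces a bijection from the derived equivalence classes of algebras of $m$-cluster type $Q$ onto $W_m(Q)/G_Q$. Every class contains an algebra $\Lambda_\kappa$.
\end{thma}

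\begin{proof}
The map is well defined by Propositions~\ref{bound} and~\ref{marking}. It is surjective by Lemma~\ref{colourings} and Theorem~\ref{realization}. If two algebras give the same orbit, then by Proposition~\ref{marking} they have markings with the same weight $[d_\kappa]$. By Theorem~\ref{normalform}, both derived categories are equivalent to $\per kQ^\kappa$, as is that of $\Lambda_\kappa$.
\end{proof}

In type $\widetilde A_{p,q}$ we find $\lfloor p/m\rfloor+\lfloor q/m\rfloor+1$ classes if $p\neq q$, and $\lfloor p/m\rfloor+1$ classes if $p=q$. For $m=2$ this is \cite[Corollary~6.19]{AOa}.

\begin{cora}\label{count}
If $Q$ has $n$ vertices, the algebras of $m$-cluster type $Q$ fall into at most $2^{n-1}-n+1$ derived equivalence classes. For $m=2$ this bound is attained for every $n$.
\end{cora}

\begin{proof}
For a colouring $\kappa$, let $S_\kappa$ be the set of arrows which are not monochromatic. By \eqref{colour}, the class of its indicator function is $m[d_\kappa]$, so $S_\kappa$ determines $[d_\kappa]$. The intersection of $S_\kappa$ with a spanning tree determines $\kappa$ up to a constant modulo $m$, and hence determines $S_\kappa$. So at most $2^{n-1}$ sets occur.

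Number the vertices so that all arrows increase. For $1\leq u\leq n$, give colour $0$ to the first $u$ vertices and colour $1$ to the others. This yields $n$ distinct sets $S_\kappa$, all of weight zero, and the bound follows.

Now let $m=2$; we may assume $n\geq3$. Join every pair $i<j$ by arrows $i\to j$, with pairwise distinct multiplicities. Then $G_Q$ fixes all vertices and acts trivially on $W_2(Q)$. Let $\kappa$ be a word in $0$ and $1$ with $\kappa(1)=0$. For $1<i<j$, the value of $d_\kappa$ on the triangle $(1,i,j)$ is $1$ if $\kappa(i)>\kappa(j)$, and $0$ otherwise. A word which is not weakly increasing is determined by these inversions. There are $2^{n-1}-n$ such words, and they give distinct non-zero weights.
\end{proof}

\begin{cora}\label{rigid}
Every algebra of $2$-cluster type $Q$ is derived equivalent to $kQ$ if and only if $Q$ becomes a tree when parallel arrows are identified.
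\end{cora}

\begin{proof}
If all cycles have length two, then $W_2(Q)=\{0\}$. Otherwise some cycle $c$ has two forward arrows $a$ and $a'$. Give colour $1$ to the vertices of $c$ met after $a$ and before $a'$, and colour $0$ to all other vertices of $Q$. Then $d_\kappa(c)=1$.
\end{proof}

\subsection{Examples}

Let $m=2$.

First let $Q$ consist of two triangles of type $\widetilde A_{2,1}$ sharing a vertex, as in \cite[Remark~3.14]{AOa}. Evaluating on the two triangles identifies $W_2(Q)$ with $\{0,1\}^2$, and $G_Q$ exchanges the coordinates. So there are three classes. The two inequivalent gradings found in that remark have weights $(1,0)$ and $(0,1)$.

Next let $Q$ have vertices $1,2,3,4$ and one arrow $i\to j$ for each $i<j$. The non-zero weights come from the colourings $0100$, $0010$, $0110$ and $0101$. The group $G_Q$ is generated by the cyclic permutation of the vertices, and it permutes these four weights transitively. So there are two classes. One contains $kQ$. The other contains $\Lambda_{0100}$, which has the arrows
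\[ 2\to1,\quad1\to3,\quad1\to4,\quad3\to4,\quad3\to2,\quad4\to2, \]
and the two zero relations $2\to1\to3$ and $2\to1\to4$.

\section{Algebras of canonical cluster type}\label{sec:canonical}

Let $\XX$ be a weighted projective line with weights $p_1,\dots,p_t\geq2$, where $t\geq3$, and put $\Hh=\coh\XX$. We recall some facts from \cite{GL87}.

The line bundles $\Oo(x)$ are indexed by the abelian group $\LL$ with generators $x_1,\dots,x_t$ and relations $p_1x_1=\dots=p_tx_t=:\vec c$. The maps between them are spanned by monomials in commuting maps $X_i\colon\Oo(x-x_i)\to\Oo(x)$, and a composite of non-zero maps is non-zero. The space $\Hom(\Oo(x-x_i),\Oo(x))$ is one-dimensional. The space $\Hom(\Oo(x),\Oo(x+\vec c))$ is two-dimensional, and the $X_i^{p_i}$ are pairwise linearly independent in it. The functor $\tau$ is the twist by $\omega=(t-2)\vec c-\sum_ix_i$.

The cokernel $S_{i,x}$ of $X_i\colon\Oo(x-x_i)\to\Oo(x)$ is simple and rigid. It depends only on the class of $x$ in $\LL/\sum_{j\neq i}\ZZ x_j\iso\ZZ/p_i$. The bundles $\Oo(x)$ with $x=ux_i$ and $0\leq u\leq p_i$ form a full exceptional sequence. Their sum $U$ is a tilting bundle, and $\End(U)$ is the canonical algebra.

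Let $\Lambda$ be a marked algebra of $m$-cluster type $\XX$, with functor $\pi\colon\Dd\to\Cc=\Cc_m(\XX)$. For sheaves $E$ and $F$ we have
\begin{equation}\label{homX}
\Hom_\Cc(E,F[l])=\bigoplus_{s\in\ZZ}\Hom_{\Dd^b(\Hh)}\bigl(E,F(-s\omega)[l+s(m-1)]\bigr).
\end{equation}

\begin{lema}
The objects $\Oo(x)$ and $S_{i,x}$ are liftable.
\end{lema}

\begin{proof}
For $m=2$ every rigid object of $\Cc$ is liftable \cite[Section~5.2]{AOc}, and these objects are rigid. So let $m>2$.

By \eqref{homX}, the space $\Hom_\Cc(E,F[l])$ equals $\Ext^l_\Hh(E,F)$ for $l=0,1$. If $E$ and $F$ are liftable, these spaces have homogeneous bases, so the evaluation and coevaluation maps come from $\Dd$, and their cones are liftable. Thus liftability is preserved by mutation of exceptional sequences, and $S_{i,x}$ is liftable once all line bundles are. The braid group acts transitively on the full exceptional sequences in $\Hh$ \cite{Mel95}, and every line bundle occurs in one. So it suffices to find one full exceptional sequence of liftable sheaves.

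Write $\pi\Lambda$ as the image of $Y=\bigoplus_{r=0}^{m-2}Y^r[r]$ with $Y^r\in\Hh$. For $Z,Z'\in\add(\Hh\cup\dots\cup\Hh[m-2])$ and $0<l<m$, formula \eqref{homX} and Serre duality give
\begin{equation}\label{extX}
\Hom_\Cc(Z,Z'[l])=\Hom_{\Dd^b(\Hh)}(Z,Z'[l])\oplus D\Hom_{\Dd^b(\Hh)}(Z',Z[m-l]).
\end{equation}
So $\Hom_{\Dd^b(\Hh)}(Y,Y[l])=0$ for $0<l<m$, and also for $l\geq m$ since $\Hh$ is hereditary. Hence each $Y^r$ is rigid, and there are neither maps nor extensions from $Y^{r'}$ to $Y^r$ when $r<r'$. By the lemma of Happel and Ringel \cite[Section~4]{HR82}, the indecomposable summands of the $Y^r$ can be ordered into an exceptional sequence.

To see that it is full, let $E$ be a sheaf in the right orthogonal of $\thick Y$. Form a universal extension $0\to Y'\to Z\to E\to0$ with $Y'\in\add Y^0$ and $\Ext^1(Z,Y^0)=0$. Then $\Hom(Y,Z[l])$ and $\Hom(Z,Y[l])$ vanish in $\Dd^b(\Hh)$ for all $l>0$. Since $\pi\Lambda$ is $m$-cluster-tilting, \eqref{extX} gives $Z\in\add Y^0$. So $E\in\thick Y$, and $E=0$.
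\end{proof}

\begin{thma}\label{canonical}
Every algebra $\Lambda$ of $m$-cluster type $\XX$ is derived equivalent to the canonical algebra of $\XX$.
\end{thma}

\begin{proof}
By \eqref{homX} we have $\Hom_\Cc(E,F)=\Hom_\Hh(E,F)\oplus\Ii(E,F)$, where $\Ii(E,F)$ is $\Ext^1(E,F(-\omega))$ if $m=2$, and zero if $m>2$. These spaces form an ideal, with quotient category $\Hh$. The space $\Ii(\Oo(x),F)$ vanishes if $F$ has finite length, and also if $F=\Oo(z)$ with $z\gg0$.

\step{Step 1: There are lifts $L_x$ of the $\Oo(x)$ such that $\Hom_\Dd(L_x,L_y)$ surjects onto $\Hom_\Hh(\Oo(x),\Oo(y))$.}
Start with arbitrary lifts. For $z\gg0$, a map $f\colon\Oo(x)\to\Oo(y)$ in $\Cc$ belongs to $\Ii$ if and only if $gf=0$ for all $g\in\Hom_\Cc(\Oo(y),\Oo(z))$. So $\Ii(\Oo(x),\Oo(y))$ is a graded subspace. The spaces $\Hom_\Hh(\Oo(x),\Oo(y))$ therefore inherit gradings compatible with composition.

Each $X_i$ spans a one-dimensional space, so it is homogeneous. We regard the degrees as labels on the edges of the Cayley graph of $\LL$. The paths $X_iX_j$ and $X_jX_i$ have the same degree. So do the paths $X_i^{p_i}$ starting at a given $x$, because a graded plane containing three distinct homogeneous lines is concentrated in one degree. This is where we use $t\geq3$.

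The labels thus sum to zero around all defining relations of $\LL$, so they form a coboundary. After changing the lifts, all the $X_i$ have degree $0$. Then each $\Hom_\Hh(\Oo(x),\Oo(y))$ is concentrated in degree $0$, as required.

\step{Step 2: We have $\tau L_x\iso L_{x+\omega}$.}
The space $\Hom_\Cc(\Oo(x),S_{i,x})$ is one-dimensional. So there is a unique lift $\widetilde S_{i,x}$ of $S_{i,x}$ receiving a non-zero map from $L_x$. For $j\neq i$, this map stays non-zero after composition with a map $L_{x-x_j}\to L_x$ representing $X_j$. Hence $\widetilde S_{i,x}$ depends only on $x$ modulo the $x_j$ with $j\neq i$.

The cocone of $L_x\to\widetilde S_{i,x}$ is a lift of $\Oo(x-x_i)$ whose map to $L_x$ is non-zero modulo $\Ii$. By Step~1 it is $L_{x-x_i}$. So we have triangles
\begin{equation}\label{simples}
L_{x-x_i}\to L_x\to\widetilde S_{i,x}\to L_{x-x_i}[1].
\end{equation}

Let $\tau\widetilde S_{1,x}\to\widetilde E\to\widetilde S_{1,x}\to\tau\widetilde S_{1,x}[1]$ be an Auslander-Reiten triangle. By Lemma~\ref{covering}, $\pi\widetilde E$ is the uniserial sheaf $E$ of length two with top $S_{1,x}$. The map $L_x\to\widetilde S_{1,x}$ factors through some $g\colon L_x\to\widetilde E$. Then $\pi g\colon\Oo(x)\to E$ is an epimorphism of sheaves, so it does not vanish on $\Oo(x-x_1)$.

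Hence the composite $L_{x-x_1}\to L_x\to\widetilde E$ is non-zero. By \eqref{simples} it factors through $\tau\widetilde S_{1,x}$. Since $\omega\equiv-x_1$ modulo the $x_j$ with $j\neq1$, we obtain
\[ \tau\widetilde S_{1,x}\iso\widetilde S_{1,x-x_1}\iso\widetilde S_{1,x+\omega}. \]
Now $\tau L_x$ and $L_{x+\omega}$ are lifts of $\Oo(x+\omega)$, and both have a non-zero map to $\widetilde S_{1,x+\omega}$. As $\Hom_\Cc(\Oo(x+\omega),S_{1,x+\omega})$ is one-dimensional, they are isomorphic.

\step{Step 3: For all $x$, $y$ and $l$, the spaces $\Hom_\Dd(L_x,L_y[l])$ and $\Ext^l_\Hh(\Oo(x),\Oo(y))$ have the same dimension.}
The first dimension is at least the second. For $l=0$ this is Step~1. For $l=1$ it follows from the case $l=0$ by Serre duality and Step~2. For other $l$ the second space is zero.

By \eqref{orbit} and Step~2,
\[ \Hom_\Cc(\Oo(x),\Oo(y)[l])=\bigoplus_{s\in\ZZ}\Hom_\Dd\bigl(L_x,L_{y-s\omega}[l+s(m-1)]\bigr). \]
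Each term is at least as large as the corresponding term of \eqref{homX}, and the two sums have the same finite dimension. So equality holds term by term.

\step{Step 4: The lift of $U$ is a tilting object.}
Let $T$ be the sum of the $L_x$ for which $\Oo(x)$ is a summand of $U$. By Steps~1 and~3, we have $\Hom_\Dd(T,T[l])=0$ for $l\neq0$, and $\End_\Dd(T)\to\End_\Hh(U)$ is an isomorphism of algebras.

By \eqref{simples}, $\thick T$ contains $\widetilde S_{i,ux_i}$ for $1\leq u\leq p_i$, and these are all the $\widetilde S_{i,x}$. Using \eqref{simples} again, it contains all the $L_x$. By Step~2 it is stable under $\tau^{\pm1}$. So $T$ generates $\Dd$ by Lemma~\ref{generation}, and it is a tilting object whose endomorphism algebra is the canonical algebra.
\end{proof}

\begin{thebibliography}{BMRRT}
\bibitem[Ami09]{Ami09} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).
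\bibitem[AG16]{AG16} C.~Amiot and Y.~Grimeland, \emph{Derived invariants for surface algebras}, J. Pure Appl. Algebra 220 (2016).
\bibitem[AOa]{AOa} C.~Amiot and S.~Oppermann, \emph{Algebras of acyclic cluster type: tree type and type $\widetilde A$}, arXiv:1009.4065.
\bibitem[AOb]{AOb} C.~Amiot and S.~Oppermann, \emph{Cluster equivalence and graded derived equivalence}, arXiv:1003.4916.
\bibitem[AOc]{AOc} C.~Amiot and S.~Oppermann, \emph{The image of the derived category in the cluster category}, arXiv:1010.1129.
\bibitem[APS23]{APS23} C.~Amiot, P.-G.~Plamondon and S.~Schroll, \emph{A complete derived invariant for gentle algebras via winding numbers and Arf invariants}, Selecta Math. 29 (2023).
\bibitem[BS83]{BS83} R.~Bautista and S.~O.~Smal\o, \emph{Nonexistent cycles}, Comm. Algebra 11 (1983).
\bibitem[BMRRT]{BMRRT} A.~B.~Buan, B.~Marsh, M.~Reineke, I.~Reiten and G.~Todorov, \emph{Tilting theory and cluster combinatorics}, Adv. Math. 204 (2006).
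\bibitem[BT09]{BT09} A.~B.~Buan and H.~Thomas, \emph{Coloured quiver mutation for higher cluster categories}, Adv. Math. 222 (2009).
\bibitem[DR92]{DR92} V.~Dlab and C.~M.~Ringel, \emph{The module theoretical approach to quasi-hereditary algebras}, London Math. Soc. Lecture Note Ser. 168 (1992).
\bibitem[EL21]{EL21} A.~Elagin and V.~Lunts, \emph{Three notions of dimension for triangulated categories}, J. Algebra 569 (2021).
\bibitem[GL87]{GL87} W.~Geigle and H.~Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273 (1987).
\bibitem[Guo11]{Guo11} L.~Guo, \emph{Cluster tilting objects in generalized higher cluster categories}, J. Pure Appl. Algebra 215 (2011).
\bibitem[Hap87]{Hap87} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. 62 (1987).
\bibitem[Hap01]{Hap01} D.~Happel, \emph{A characterization of hereditary categories with tilting object}, Invent. Math. 144 (2001).
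\bibitem[HR82]{HR82} D.~Happel and C.~M.~Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).
\bibitem[HP14]{HP14} L.~Hille and M.~Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem[KY18]{KY18} M.~Kalck and D.~Yang, \emph{Derived categories of graded gentle one-cycle algebras}, J. Pure Appl. Algebra 222 (2018).
\bibitem[Kel94]{Kel94} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[Kel05]{Kel05} B.~Keller, \emph{On triangulated orbit categories}, Doc. Math. 10 (2005).
\bibitem[Kel11]{Kel11} B.~Keller, \emph{Deformed Calabi-Yau completions}, with an appendix by M.~Van den Bergh, J. Reine Angew. Math. 654 (2011).
\bibitem[Mel95]{Mel95} H.~Meltzer, \emph{Exceptional sequences for canonical algebras}, Arch. Math. 64 (1995).
\bibitem[Min62]{Min62} G.~J.~Minty, \emph{A theorem on $n$-coloring the points of a linear graph}, Amer. Math. Monthly 69 (1962).
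\bibitem[Pan26]{Pan26} S.~Pan, \emph{Compatible gradings on dg models and cluster equivalence}, arXiv:2611.04328.
\bibitem[RV02]{RV02} I.~Reiten and M.~Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).
\bibitem[Ric91]{Ric91} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. 43 (1991).
\bibitem[Rin78]{Rin78} C.~M.~Ringel, \emph{Finite dimensional hereditary algebras of wild representation type}, Math. Z. 161 (1978).
\end{thebibliography}

\end{document}
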